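\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Pop}{\mathcal{P}}
\newcommand{\Susp}{\mathcal{S}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\ori}{\mathfrak{o}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Sinf}{\Sigma^{\infty}_{+}}
\newcommand{\Tch}{\check{T}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Conf}{Conf}
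\DeclareMathOperator{\rk}{rk}

\title{Koszul self-duality of the little disks contractad over the sphere spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the little $n$-disks contractad is Koszul self-dual in spectra, for every $n$ and on all connected graphs. This lifts Lyskov's theorem that its homology is Koszul and self-dual.

The duality is given by an explicit formula, which applies to every real subspace arrangement with every building set. We also prove that the homology contractad of an arrangement is Koszul over a field if and only if the intersection lattice is Cohen--Macaulay over that field.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In~\cite{L}, Lyskov introduced \textit{contractads}. A contractad $\Pop$ has a component for each connected graph $\Gamma$, and a composition
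\[
\circ_G\colon \Pop(\Gamma/G)\otimes\Pop(\Gamma|_G)\to\Pop(\Gamma)
\]
for each \textit{tube} $G$, that is, each set of vertices inducing a connected subgraph. On complete graphs, this is an operad. The basic topological example is the little disks contractad $\D_n$, in which two disks must be disjoint only when their labels are adjacent. The main theorem of~\cite{L} says that $H_\bullet(\D_n)$ is quadratic, Koszul, and self-dual up to suspension. Khoroshkin and Lyskov~\cite{KL} later constructed a Fulton--MacPherson model of $\D_n$, and proved formality for $n\leq 2$ and on chordal graphs.

For the little disks \textit{operad}, the homological theorem is due to Getzler and Jones~\cite{GJ}. It was lifted to integral chains by Fresse~\cite{Fr} and to spectra by Ching and Salvatore~\cite{CS}; see also Malin~\cite{M2,M3}. As far as we know, neither lift was available for general graphs. We prove both, extend them to all real subspace arrangements, and determine exactly when the homological theorem extends.

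Let us state the results. The Koszul dual $K\Pop$ of a topological contractad is the Spanier--Whitehead dual of its bar construction (Section~\ref{subsec:bar}). The $n$-fold suspension of a contractad is its smash product with a sphere operad $S_n$, whose component on $k$ vertices is equivalent to $S^{n(k-1)}$.

\begin{thm*}[Theorem~\ref{thm:disks}]
For every $n\geq1$, there is an $O(n)$-equivariant equivalence of contractads in spectra
\[
\Sinf\D_n\simeq S_n\wedge K\D_n .
\]
The singular chains of $\D_n$ are Koszul self-dual, up to suspension, over every commutative ring.
\end{thm*}

Graphs enter the proof only through their arrangements. Consider any real subspace arrangement, with a building set $\G$ in the sense of De Concini and Procesi~\cite{DP}. Its complement, modulo dilations, has a compactification $F(\G)$ by a manifold with corners~\cite{Ga}. These spaces form a contractad indexed by building sets, a linear version of the structures of Coron~\cite{Co1}. We construct a contractad of spheres $S$ on building sets and prove the following.

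\begin{thm*}[Theorem~\ref{thm:duality}]
On the class of all real building sets, there is an equivalence of contractads in spectra $\Sinf F\simeq S\wedge KF$.
\end{thm*}

So self-duality needs no hypothesis on the arrangement. The Koszul property of the homology does need one.

\begin{thm*}[Theorem~\ref{thm:cm}]
The contractad $H_\bullet(F;\kk)$ is Koszul on the minors of $\G$ if and only if the intersection lattice of $\G$ is Cohen--Macaulay over the field $\kk$. In that case it is self-dual up to suspension.
\end{thm*}

This recovers the Koszul property and self-duality of $H_\bullet(\D_n)$ over every field. Coron~\cite{Co2} proved a Koszul theorem for Orlik--Solomon algebras of geometric lattices. The Cohen--Macaulay condition is also known to characterise Koszul incidence algebras~\cite{Po,Wo}, and this is one step of our proof.

Two ideas are borrowed. Obtaining self-duality from an unstable pairing, with masses on the points to make it associative, is the strategy of~\cite{CS}. Viewing the bar construction as the one-point compactification of a manifold goes back to Salvatore's thesis (see~\cite{CS}) and is used by Malin~\cite{M1}. The new ingredient is an explicit embedding of this manifold in a vector space. It is modelled on the gradient of the convex function $a\mapsto\sum_{H\in\G}\|a|_H\|$, and its injectivity comes from one inequality. We do not use the theorem of Ching and Salvatore, so we also obtain a short new proof of it. The argument needs the linear structure, and it does not cover the non-realisable oriented matroids of~\cite{CL}.

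\subsection*{Organisation}
In Section~\ref{sec:contractads}, we define contractads on building sets and their bar constructions. In Section~\ref{sec:duality}, we prove self-duality. In Section~\ref{sec:koszul}, we prove the criterion for the Koszul property. The Appendix contains the local description of $F$.

\section{Contractads of subspace arrangements}\label{sec:contractads}

In this section, we introduce the contractad $F$ and compare it with $\D_n$. We work with $k$-spaces, with no separation axiom, and with orthogonal spectra. Contractads are reduced: graphs and tubes have at least two vertices, and units are omitted. For $\D_n$, this discards a contractible component. An \textit{equivalence} is a zigzag of maps of contractads that are weak equivalences in each component. In the equivariant case, the maps are equivariant and are underlying weak equivalences.

\subsection{Building sets}

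Let $\G$ be a finite set of non-zero subspaces of a finite-dimensional real vector space $E$, with $E\in\G$. A \textit{flat} is a sum of members of $\G$, possibly $0$. The \textit{factors} of a flat are the maximal members it contains.

\begin{defi}
The set $\G$ is a building set if every flat is the direct sum of its factors. We equip each member with a Euclidean norm, with no relation required between these norms.
\end{defi}

The flats form the intersection lattice $\La=\La(\G)$ of the arrangement of annihilators $H^\perp\subset E^*$. The complement of this arrangement is
\[
M(\G)=\{a\in E^*\mid a|_H\neq0\text{ for all }H\in\G\}.
\]
Every essential central arrangement arises in this way, for example from the maximal building set $\G^{\max}=\La\setminus\{0\}$.

Two members $G,H$ are \textit{compatible} if they are comparable or $G+H\notin\G$. In the second case, they are the two factors of $G+H$. For $G\neq E$, put
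\[
\G|_G=\{H\in\G\mid H\subseteq G\},\qquad \G/G=\{\bar H=(H+G)/G\mid H\in\G,\ H\not\subseteq G\}.
\]

\begin{lemma}\label{lem:minors}
The sets $\G|_G$ and $\G/G$ are building sets, with lattices $[0,G]$ and $[G,E]$. Each member of $\G/G$ equals $\bar J$ for a unique $J\not\subseteq G$ compatible with $G$. For such $J$ and any member $H\not\subseteq G$, we have $\bar H\subseteq\bar J$ if and only if $H\subseteq J$.
\end{lemma}
\begin{proof}
The claim for $\G|_G$ is clear. If a flat $X$ contains $G$, then $G$ lies in one factor, so the non-zero images of the factors of $X$ are the factors of $X/G$, and their sum is direct. Given $\bar H$, take $J=H+G$ if this is a member, and $J=H$ otherwise. If $H\subseteq J+G$, then either $J+G=J$, or $H$ lies in one of the factors $J,G$. This proves the last assertion, which implies uniqueness.
\end{proof}

We give $\bar J$ the quotient norm from this unique $J$. A \textit{minor} of $\G$ is a building set obtained by a finite, possibly empty, sequence of restrictions and contractions.

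\subsection{The Fulton--MacPherson contractad}

Let $F(\G)$ be the compact space of families $p=(p_H)_{H\in\G}$, where $p_H$ is a non-zero functional on $H$ taken up to positive scalars, such that
\[
p_J|_H=0\quad\text{or}\quad p_J|_H=p_H\qquad\text{whenever }H\subseteq J.
\]
A member $G$ is a \textit{cluster} of $p$ if $p_J|_G=0$ for all $J\supsetneq G$. Let $T(p)$ be the set of clusters; it contains $E$. The following facts are essentially those of~\cite{Ga}. We prove them in Appendix~\ref{subsec:app}.

\begin{prop}\label{prop:F}
Let $p\in F(\G)$ and $T=T(p)$.
\begin{enumerate}
\item Pairwise incomparable clusters are the factors of their sum. So $T$ is a tree with root $E$, and each $H\in\G$ lies in a smallest cluster $u(H)$.
\item We have $p_H=p_{u(H)}|_H$. The children of $u\in T$ are the maximal members of $\G|_u$ on which $p_u$ vanishes.
\item The point $p$ has a neighbourhood $\R^{\dim E-|T|}\times[0,1)^{T\setminus\{E\}}$ in which the clusters of a point $(y,\varepsilon)$ are $E$ and the $u$ with $\varepsilon_u=0$. So $F(\G)$ is a manifold with corners, with interior $M(\G)/\R_{>0}$.
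\item For $G\neq E$, the rule $p_H=p''_H$ for $H\subseteq G$, and $p_H=p'_{\bar H}\circ(H\twoheadrightarrow\bar H)$ otherwise, defines a homeomorphism
\[
\circ_G\colon F(\G/G)\times F(\G|_G)\to\{p\mid G\in T(p)\}.
\]
Under Lemma~\ref{lem:minors}, we have $T(p'\circ_Gp'')=T(p')\sqcup T(p'')$.
\end{enumerate}
\end{prop}

A \textit{nested set} is a set of the form $T(p)$. By (3), every subset of a nested set that contains $E$ is nested. By (4), each $\{E,G\}$ is nested, and
\begin{equation}\label{eq:link}
\{\text{nested sets of }\G\text{ containing }G\}\cong\{\text{nested sets of }\G/G\}\times\{\text{nested sets of }\G|_G\}.
\end{equation}
For $u$ in a nested set $T$, let $\G_u$ be obtained from $\G|_u$ by contracting the children of $u$. Its members are the images of those $H$ with $u(H)=u$ and $T\cup\{H\}$ nested, with the quotient norms. So it does not depend on the order of the contractions.

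\begin{defi}
A contractad on building sets is a functor $\Pop$ on the groupoid of building sets and their isometries, with natural compositions $\circ_G\colon\Pop(\G/G)\otimes\Pop(\G|_G)\to\Pop(\G)$. We require that, for every nested set $T$, the iterated composition
\[
\Pop(T):=\bigotimes_{u\in T}\Pop(\G_u)\to\Pop(\G)
\]
does not depend on the order in which it is performed.
\end{defi}

The maps in (4) make $F$ a contractad. They identify $F(T)$ with the face $\{p\mid T\subseteq T(p)\}$.

\subsection{Graphs and little disks}

Fix $n\geq1$. For a connected graph $\Gamma$ with vertex set $V$, consider the subspaces
\[
E_H=\Big\{y\in(\R^n)^V\ \Big|\ y_v=0\text{ for }v\notin H,\ \sum_v y_v=0\Big\}
\]
indexed by tubes $H$. They form a building set $\G_n(\Gamma)$. Its lattice is the lattice of partitions of $\Gamma$ into connected blocks, and its nested sets are the stable admissible trees of~\cite{L}. The dual of $E_H$ is $(\R^n)^H$ modulo translations, so the complement is the graphical configuration space $\Conf_\Gamma(\R^n)$ modulo translations.

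Summing the coordinates in $G$ identifies $\G_n(\Gamma)/E_G$ with $\G_n(\Gamma/G)$. Since $F$ does not involve the norms, $F_n(\Gamma):=F(\G_n(\Gamma))$ is a contractad on graphs. Its equivalence with $\D_n$ appears in~\cite{KL}. We need a version that is natural in $\R^n$.

\begin{prop}\label{prop:compare}
There are maps of contractads $\D_n\leftarrow\Z_n\to F_n$ that are homotopy equivalences in each component and are natural for linear isometric embeddings of $\R^n$.
\end{prop}
\begin{proof}
Write $z_v$ and $\rho_v$ for the centres and radii of a configuration $f\in\D_n(\Gamma)$. For an edge $vw$, the coordinate $p_{\{v,w\}}$ of $p\in F_n(\Gamma)$ is a unit vector $p_{vw}$ pointing from $w$ to $v$. Put
\[
\Z_n(\Gamma)=\{(f,p)\mid\langle p_{vw},z_v-z_w\rangle>\rho_v+\rho_w\text{ for all edges }vw\}.
\]
These inequalities survive rescaling and passing to smaller disks, so $\Z_n$ is a subcontractad of $\D_n\times F_n$.

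The space $\Z_n(\Gamma)$ is open in the product of $F_n(\Gamma)$ with the convex set of all $V$-tuples of disks in the unit disk. Its fibres over $F_n(\Gamma)$ are convex. They are non-empty: approximate $p$ by a configuration of points and take small radii. A partition of unity gives a section, and linear interpolation shows that $\Z_n(\Gamma)\to F_n(\Gamma)$ is a homotopy equivalence.

Define $\D_n(\Gamma)\to\Z_n(\Gamma)$ by halving the radii and taking for $p$ the configuration of centres. Its composite to $F_n(\Gamma)$ is a homotopy equivalence, since $\D_n(\Gamma)\simeq\Conf_\Gamma(\R^n)$ by~\cite{L}. Its composite to $\D_n(\Gamma)$ is homotopic to the identity. So $\Z_n(\Gamma)\to\D_n(\Gamma)$ is a homotopy equivalence too.
\end{proof}

\subsection{Bar construction}\label{subsec:bar}

We follow the construction for operads in~\cite{Ch}. Let $\Pop$ be a contractad of spaces, on building sets or on graphs. The pointed space $B\Pop(\G)$ is glued from the spaces $\Pop(T)\times[0,\infty]^T$, over all nested sets $T$. Write $r_u$ for the coordinates of the cube. A point with $r_E=0$, or with some $r_u=\infty$, is the base point. If $r_u=0$ and $u\neq E$, we delete $u$ and compose the labels of $u$ and its parent. The cocomposition
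\[
\triangle_G\colon B\Pop(\G)\to B\Pop(\G/G)\wedge B\Pop(\G|_G)
\]
cuts $T$ at $G$ by~\eqref{eq:link}, and gives the base point if $G\notin T$.

The pieces are attached along the boundaries of the cubes, in order of increasing $|T|$. So $B$ preserves componentwise homotopy equivalences, and it preserves the property of having finite CW type. All our spaces have this property; for instance, $F(\G)$ is a compact semi-algebraic set. The \textit{Koszul dual} of $\Pop$ is the contractad in spectra
\[
K\Pop=\Map(B\Pop,\mathbb{S}).
\]

By Proposition~\ref{prop:F}(4), the space $BF(\G)$ is the one-point compactification of
\[
U(\G)=\{(p,r)\in F(\G)\times[0,\infty)^{\G}\mid r_E>0,\ r\text{ is supported on }T(p)\}.
\]
The compositions of $F$ give open embeddings $U(\G/G)\times U(\G|_G)\to U(\G)$ with image $\{r_G>0\}$, and $\triangle_G$ is the corresponding collapse map. In the chart of Proposition~\ref{prop:F}(3), each pair $(\varepsilon_u,r_u)$ ranges over a neighbourhood of the corner in the boundary of a quadrant, or over an open piece of that boundary. Hence $U(\G)$ is a topological manifold of dimension $\dim E$, without boundary.

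Let $W(\G)\subset U(\G)$ be the compact subset where $r_E=1$ and all $r_H\leq1$. We write its points as $x=(q,\ell)$. It is a subcontractad, and the maps $W\to U\to F$ are homotopy equivalences.

\section{Self-duality}\label{sec:duality}

In this section, we construct a duality pairing between $W$ and $BF$. First we define its target. Then we embed open subsets of $U$ in vector spaces, compatibly with compositions. The pairing is the difference of two points under this embedding.

\subsection{The sphere contractad}

The sequences $0\to G\to E\to E/G\to0$ need not have compatible splittings, so we deform $E$ to its associated graded spaces. Let $\Theta(\G)$ be the set of $\ell\in[0,1]^{\G}$ with $\ell_E=1$ and nested support. It is contractible, and by~\eqref{eq:link} these spaces form a contractad. The image of $\circ_G$ is $\{\ell_G=1\}$. For members $H\subseteq J$, put
\[
\theta_{H,J}(\ell)=\prod_{G\supseteq H,\ G\not\supseteq J}(1-\ell_G).
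\]
Then $\theta_{H,H}=1$ and $\theta_{H,J}\theta_{J,K}=\theta_{H,K}$. If $\ell=\ell'\circ_G\ell''$, then Lemma~\ref{lem:minors} gives
\begin{equation}\label{eq:theta}
\theta_{H,J}(\ell)=\begin{cases}
\theta_{H,J}(\ell'')&\text{if }J\subseteq G,\\
0&\text{if }H\subseteq G\text{ and }J\not\subseteq G,\\
\theta_{\bar H,\bar J}(\ell')&\text{if }H\not\subseteq G.
\end{cases}
\end{equation}
Let $\E_\ell$ be the quotient of $\bigoplus_{H\in\G}H$ by the relations
\[
[y]_J=\theta_{H,J}(\ell)\,[y]_H\qquad(y\in H\subseteq J),
\]
where $[y]_H$ denotes $y$ placed in the summand $H$.

\begin{lemma}\label{lem:bundle}
\begin{enumerate}
\item Let $T$ be a nested set containing the support of $\ell$. For $u\in T$, choose a complement $C_u$ in $u$ to the sum of its children. Then the map $E=\bigoplus_uC_u\to\E_\ell$ given by $\sum y_u\mapsto\sum[y_u]_u$ is an isomorphism.
\item If $\ell=\ell'\circ_G\ell''$, there is an isomorphism $\E_\ell\to\E_{\ell'}\oplus\E_{\ell''}$. It sends $[y]_H$ to $[y]_H\in\E_{\ell''}$ if $H\subseteq G$, and to $[\bar y]_{\bar H}\in\E_{\ell'}$ otherwise.
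\end{enumerate}
\end{lemma}
\begin{proof}
(1) A member of $T$ contains $H$ exactly when it contains $u(H)$. So $\theta_{H,J}=\theta_{u(H),u(J)}$ and $\theta_{H,u(H)}=1$. For $y=\sum_{v\subseteq u(H)}y_v\in H$, we get $[y]_H=\sum\theta_{v,u(H)}[y_v]_v$, which proves surjectivity. The rule $[y]_H\mapsto\sum\theta_{v,u(H)}y_v$ respects the relations, by multiplicativity of $\theta$, and is a left inverse.

(2) The map respects the relations by~\eqref{eq:theta}. It is surjective, and the dimensions agree by (1).
\end{proof}

Thus $\E$ is the cokernel of a continuous family of linear maps of constant rank, so it is a vector bundle over $\Theta(\G)$. Iterating (2) along a nested set sends $[y]_H$ to the class of $y$ in the summand indexed by $u(H)$, in any order. So the Thom spaces $S(\G)$ of these bundles form a contractad, the \textit{sphere contractad}. We have $S(\G)\simeq S^{\dim E}$, and the compositions are homotopy equivalences. We write $\ori=\tilde H_\bullet(S)$ for the resulting contractad of orientation lines.

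\subsection{An embedding of the bar construction}

For $p\in F(\G)$, let $p_H^\sharp\in H$ be the unit vector at which $p_H$ is largest.

\begin{lemma}\label{lem:key}
Fix numbers $c_H>0$ for $H\in\G$, and $\theta_{H,J}\geq0$ for $H\subseteq J$, with $\theta_{H,H}=1$. The map
\[
\varphi(p,r)=\sum_{H\in\G}c_H\exp\Big(-\sum_{J\supseteq H}\theta_{H,J}\,r_J\Big)\,p_H^\sharp\ \in E
\]
is injective on the set of pairs with $p\in F(\G)$ and $r\in[0,\infty)^{\G}$ supported on $T(p)$.
\end{lemma}
\begin{proof}
We use induction on $|\G|$. Suppose that $\varphi(p,r)=\varphi(\tilde p,\tilde r)$, with $r_E\leq\tilde r_E$. Let $a\in E^*$ represent $p_E$. If $a|_H\neq0$, then $p_H=a|_H$, and $E$ is the only cluster of $p$ containing $H$. Therefore
\[
a(\varphi(p,r))=\sum_Hc_He^{-\theta_{H,E}r_E}\|a|_H\|\ \geq\ \sum_Hc_He^{-\theta_{H,E}\tilde r_E}\|a|_H\|\ \geq\ a(\varphi(\tilde p,\tilde r)).
\]
Both inequalities hold term by term, so every term gives an equality. The term $H=E$ shows that $\tilde r_E=r_E$ and $\tilde p_E=p_E$. Hence the terms of $\varphi$ with $a|_H\neq0$ agree, and we cancel them.

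By Proposition~\ref{prop:F}, the children of $E$ are the same for $p$ and $\tilde p$, their sum is direct, and each remaining $H$ lies in one of them. So the partial sums over $\G|_G$ agree for each child $G$. These are sums of the same form, with coefficients $c_He^{-\theta_{H,E}r_E}$. The induction hypothesis gives $(p,r)=(\tilde p,\tilde r)$.
\end{proof}

We now let the coefficients depend on $\ell\in\Theta(\G)$. Choose a random subset $R\subseteq\G$ containing each $G$ independently with probability $\ell_G$. Let $c_H(\ell)$ be the probability that $R\cup\{H\}$ is nested; it is a polynomial in $\ell$. If $\ell=\ell'\circ_G\ell''$, then $R$ contains $G$, and~\eqref{eq:link} gives
\begin{equation}\label{eq:c}
c_H(\ell)=\begin{cases}
c_H(\ell'')&\text{if }H\subseteq G,\\
c_{\bar H}(\ell')&\text{if }H\not\subseteq G\text{ is compatible with }G,\\
0&\text{otherwise}.
\end{cases}
\end{equation}
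On the open set $U_\ell=\{(p,r)\in U(\G)\mid r_G>0\text{ whenever }\ell_G=1\}$, define
\[
\Phi_\ell(p,r)=\sum_{H\in\G}c_H(\ell)\exp\Big(-\sum_{J\supseteq H}\theta_{H,J}(\ell)\,r_J\Big)\,[p_H^\sharp]_H\ \in\E_\ell .
\]

\begin{prop}\label{prop:embedding}
\begin{enumerate}
\item If $\ell=\ell'\circ_G\ell''$, then $\circ_G$ identifies $U_{\ell'}\times U_{\ell''}$ with $U_\ell$, and
\[
\Phi_\ell(b'\circ_Gb'')=\big(\Phi_{\ell'}(b'),\Phi_{\ell''}(b'')\big)\in\E_{\ell'}\oplus\E_{\ell''}.
\]
\item For every $\ell$, the map $\Phi_\ell\colon U_\ell\to\E_\ell$ is an open embedding.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The first claim is immediate from the definition. Let $(p,r)=b'\circ_Gb''$. By~\eqref{eq:c}, only the $H$ compatible with $G$ contribute. They correspond bijectively to the members of $\G/G$ and $\G|_G$, with the same coefficients $c$. Only clusters $J$ contribute to the exponents, and these are compatible with $G$. So the exponents agree by~\eqref{eq:theta} and Lemma~\ref{lem:minors}.

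It remains to compare the vectors. If $H\supsetneq G$, then $p_H$ vanishes on $G$. So $p_H^\sharp$ is orthogonal to $G$ in $H$, and its image in $\bar H$ is $(p'_{\bar H})^\sharp$. In the other cases, $H$ is isometric to the corresponding member.

(2) By (1) and induction, we may assume that $\ell_G<1$ for all $G\neq E$. Then $R=\{E\}$ has positive probability, so all $c_H(\ell)$ are positive. Also $[y]_H=\theta_{H,E}^{-1}[y]_E$, and $[-]_E$ identifies $E$ with $\E_\ell$. Lemma~\ref{lem:key}, with coefficients $c_H/\theta_{H,E}$, shows that $\Phi_\ell$ is injective. It is open by invariance of domain.
\end{proof}

\subsection{The duality pairing}

The maps $\Phi_\ell$ are not proper, so we use a coarser topology on the Thom space. For a vector bundle $\xi$, let $\Tch(\xi)=\xi\sqcup\{*\}$. Its open sets are the open subsets of $\xi$ and the complements of closed subsets of the zero section. A map $f\colon X\to\Tch(\xi)$ is continuous exactly when $f^{-1}(\xi)$ is open, $f$ is continuous on $f^{-1}(\xi)$, and the preimage of the zero section is closed in $X$.

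\begin{lemma}\label{lem:thom}
The identity map from the Thom space of $\xi$ to $\Tch(\xi)$ is a weak equivalence.
\end{lemma}
\begin{proof}
Cover both spaces by $\xi$ and the complement of the zero section. The map is a homeomorphism over $\xi$ and over the intersection. The complement of the zero section is contractible in the Thom space. It is also contractible in $\Tch(\xi)$: it is the smallest neighbourhood of $*$, so the homotopy that jumps to $*$ at time $1$ is continuous. A map that is a weak equivalence over two open sets and over their intersection is a weak equivalence over their union~\cite[\S6.7]{tD}.
\end{proof}

Let $\check S(\G)$ be the orthogonal spectrum with $m$-th space $\Tch(\E\oplus\R^m)$. These spectra form a contractad, and $\Sigma^\infty S\to\check S$ is a levelwise weak equivalence. The mapping spectra $\Map(BF,\check S)$ form a contractad by convolution. For $x=(q,\ell)\in W(\G)$, note that $x\in U_\ell$. Define
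\[
\psi\colon W(\G)_+\wedge BF(\G)\to\Tch(\E),\qquad
\psi(x,b)=\begin{cases}\Phi_\ell(b)-\Phi_\ell(x)&\text{if }b\in U_\ell,\\ *&\text{otherwise}.\end{cases}
\]
The condition $b\in U_\ell$ is open in $(x,b)$. By Proposition~\ref{prop:embedding}(2), the preimage of the zero section is the diagonal $\delta=\{(x,x)\}$, which is closed. So $\psi$ is continuous. By Proposition~\ref{prop:embedding}(1), its adjoint $\Sinf W\to\Map(BF,\check S)$ is a map of contractads.

\begin{theorem}\label{thm:duality}
On all building sets, the maps of contractads
\[
\Sinf F\longleftarrow\Sinf W\longrightarrow\Map(BF,\check S)\longleftarrow S\wedge KF
\]
are stable equivalences.
\end{theorem}
\begin{proof}
The left map is an equivalence by Section~\ref{subsec:bar}. The right map is one by Lemma~\ref{lem:thom}, since $BF(\G)$ has finite CW type.

For the middle map, fix $\G$, omit it from the notation, and put $d=\dim E$. By Lemma~\ref{lem:thom}, the target of $\psi$ is weakly equivalent to $S^d$. We must show that $\psi$ is a Spanier--Whitehead duality. By~\cite{Sp1}, it suffices to show that the slant product with the pullback of a generator gives isomorphisms $\tilde H_i(BF;\mathbb{Z})\to H^{d-i}(W;\mathbb{Z})$.

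Pull back the Thom class of $\E$. By excision, we get a class
\[
\omega\in H^d(W\times BF,\ W\times BF\setminus\delta)=H^d(W\times U,\ W\times U\setminus\delta).
\]
Since $\Phi_\ell$ is an open embedding, $\omega$ restricts to a generator of $H^d(U,U\setminus\{x\})$ for every $x\in W$. So $\omega$ is an orientation class of $U$ along $W$. It extends over $U$, because $W\to U$ is a homotopy equivalence. By duality for a compact subset of an oriented manifold~\cite[\S6.2]{Sp2}, the slant product with $\omega$ is an isomorphism
\[
H_i(BF,BF\setminus W)=H_i(U,U\setminus W)\to H^{d-i}(W).
\]
Finally, $BF\setminus W$ contracts to the base point: push $r_E$ away from $1$, and push every $r_H>1$ to $\infty$. So the left-hand group is $\tilde H_i(BF)$.
\end{proof}

For a dg contractad $\Pop$, let $\B\Pop(\G)=\bigoplus_T\bigotimes_{u\in T}s\Pop(\G_u)$ be the algebraic bar construction, defined as in~\cite{L}.

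\begin{cor}\label{cor:chains}
Let $C_\bullet$ denote normalised singular chains over any commutative ring. There is an equivalence of dg contractads $C_\bullet(F)\simeq\ori\otimes(\B C_\bullet(F))^*$.
\end{cor}
\begin{proof}
The shuffle product with the fundamental chains of the cubes gives a map $\B C_\bullet(F)\to\tilde C_\bullet(BF)$. Filtering by $|T|$ shows that it is a quasi-isomorphism. It intertwines the cocompositions, since the shuffle product is associative and graded commutative. Hence $\psi$ induces a map of dg contractads
\[
C_\bullet(W)\to\Hom\big(\B C_\bullet(F),\tilde C_\bullet(\Tch(\E))\big).
\]
It is a quasi-isomorphism because $\psi$ is a duality.

The homology of $\tilde C_\bullet(\Tch(\E))$ is $\ori$. It lies in degree $\dim E$, which is additive under composition. So truncation in this degree gives an equivalence of contractads $\tilde C_\bullet(\Tch(\E))\simeq\ori$. The functor $\Hom(\B C_\bullet(F),-)$ preserves it, since $\B C_\bullet(F)$ is free and bounded below.
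\end{proof}

\subsection{The little disks contractad}

It remains to choose norms on $\G_n(\Gamma)$ and to identify $S$ with the usual suspension. As in~\cite{CS}, we let masses vary. The open simplices $\Delta(V)=\{t\in\R_{>0}^V\mid\sum t_v=1\}$ form an operad. The composite $t=t'\circ_Gt''$ has $t_v=t'_Gt''_v$ for $v\in G$, and $t_v=t'_v$ otherwise. Put
\[
S_n(V)=\Delta(V)_+\wedge S^{E_V}.
\]
The composite of $(t',y')$ and $(t'',y'')$ is $(t,y)$, where $y_v=t''_vy'_G+y''_v$ for $v\in G$, and $y_v=y'_v$ otherwise. This is a variant of the sphere operads of~\cite{AK,CS}. Sending $(t,y)$ to the map $z\mapsto(t_vz+y_v)_{v\in V}$ gives a stable equivalence to the coendomorphism operad of $S^n$. So $S_n\wedge-$ is the $n$-fold operadic suspension. In the notation of~\cite{L}, we have $\tilde H_\bullet(S_n)=\Susp^{-n}$. We regard operads as contractads that depend only on the vertex set.

\begin{theorem}\label{thm:disks}
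For every $n\geq1$, there is an $O(n)$-equivariant equivalence of contractads in spectra
\[
\Sinf\D_n\simeq S_n\wedge K\D_n.
\]
For $m\leq n$, these equivalences identify the two maps $\Sinf\D_m\to S_n\wedge K\D_m$ induced by $\D_m\to\D_n$ and by $S_m\to S_n$. Over every commutative ring, there is an equivalence of dg contractads
\[
(\B C_\bullet(\D_n))^*\simeq\Susp^nC_\bullet(\D_n).
\]
\end{theorem}
\begin{proof}
For $t\in\Delta(V)$, give $E_H$ the norm
\[
\|y\|^2=t_H\sum_{v\in H}\frac{|y_v|^2}{t_v},\qquad t_H=\sum_{v\in H}t_v.
\]
Let $t=t'\circ_Gt''$. On $\G_n(\Gamma|_G)$, these are the norms given by $t''$, since the formula is invariant under scaling of $t$. On $\G_n(\Gamma/G)$, the quotient norms are those given by $t'$. Indeed, the minimum of $\sum_{v\in G}|y_v|^2/t_v$ subject to $\sum_{v\in G}y_v=y'_G$ is $|y'_G|^2/t'_G$, attained at $y_v=t''_vy'_G$.

In Lemma~\ref{lem:bundle}(1), take for $C_u$ the orthogonal complement of the children. All our norms are proportional to restrictions of one norm on $E_V$, and disjoint tubes give orthogonal subspaces. So deleting from $T$ a member $u$ with $\ell_u=0$ merges $C_u$ with the complement for its parent $u^+$. Since $[y]_u=[y]_{u^+}$ in this case, the isomorphism $E_V\cong\E_\ell$ does not depend on $T$. It is therefore continuous in $(t,\ell)$. The composition in $S_n$ uses the orthogonal section $y_v=t''_vy'_G$, so it corresponds to the isomorphism of Lemma~\ref{lem:bundle}(2).

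Let $W_n(\Gamma)=W(\G_n(\Gamma))$, and let $\check S_n$ be built from the trivial bundles $\Delta(V)\times E_V$ as $\check S$ was built from $\E$. The pairings $\psi$ for the various $t$ now assemble into a map of contractads on graphs, and we obtain
\[
\Sinf F_n\longleftarrow\Sinf(\Delta\times W_n)\longrightarrow\Map(BF_n,\check S_n)\longleftarrow S_n\wedge KF_n.
\]
Since $\Delta(V)$ is contractible, we can test these maps at a single $t$, where they are equivalences by Theorem~\ref{thm:duality}. Proposition~\ref{prop:compare} replaces $F_n$ by $\D_n$.

If $p_H$ is represented by a configuration $a$ with $\sum_{v\in H}t_va_v=0$, then $p_H^\sharp$ is the normalisation of $(t_va_v)_{v\in H}$. So the pairing commutes with linear isometric embeddings $\R^m\to\R^n$. This proves the equivariance and the second assertion. The last assertion follows from this pairing by the proof of Corollary~\ref{cor:chains}.
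\end{proof}

\section{The Koszul property of homology}\label{sec:koszul}

In this section, we determine when the homology of $F$ is Koszul. All homology has coefficients in a field $\kk$. We first reduce the question to one about an associative algebra. We then resolve its modules using the stratification by flats.

\subsection{The criterion}

Let $\rk(X,Y)$ be the length of the longest chain in an interval $[X,Y]$ of $\La$. Put $\rk Y=\rk(0,Y)$ and $\rk\G=\rk E$. We write
\[
\B(\G)=\B H_\bullet(F)(\G)=\bigoplus_TH_\bullet(F(T))\otimes\bigotimes_{u\in T}\kk s,
\]
and call $|T|$ the \textit{bar degree}.

\begin{defi}
The contractad $H_\bullet(F)$ is Koszul on the minors of $\G$ if, for every minor $\G'$, the homology of $\B(\G')$ is concentrated in bar degree $\rk\G'$.
\end{defi}

When $\La$ is graded, rank is a weight grading, and this says that the bar homology lies in syzygy degree zero. As usual, this means that the contractad is generated in rank one, quadratic, and Koszul. Its Koszul dual cocontractad is then the homology of $\B$.

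The lattice $\La$ is \textit{Cohen--Macaulay} over $\kk$ if the order complex of every open interval has reduced homology only in its top dimension. Such a lattice is graded. We use the rank selection theorem~\cite{Ba}: in an open interval of a Cohen--Macaulay lattice, the elements with ranks in a given set again form a poset with reduced homology only in its top dimension.

\begin{theorem}\label{thm:cm}
The contractad $H_\bullet(F)$ is Koszul on the minors of $\G$ if and only if $\La(\G)$ is Cohen--Macaulay over $\kk$. In that case, $H_\bullet(F)\cong\ori\otimes(H_\bullet\B)^*$ as contractads on these minors.
\end{theorem}

\subsection{Reduction to an algebra}

For flats $X<Y$, let $\G[X,Y]=\{Z/X\mid X<Z\leq Y\}$ be the maximal building set of the interval. Let $M[X,Y]\subset(Y/X)^*$ be its complement, and put $M[X,X]=\{0\}$. The compositions of $F$ make
\[
A=\bigoplus_{X\leq Y}A[X,Y],\qquad A[X,Y]=H_\bullet(M[X,Y]),
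\]
an associative algebra, with products $A[Y,Z]\otimes A[X,Y]\to A[X,Z]$. Let $\kk_X$ be the simple module at $X$. Nested sets of a maximal building set are chains, so $\B(\G[X,Y])$ is the normalised bar complex computing $\Tor^A(\kk_Y,\kk_X)$. The next lemma uses the subdivision of~\cite{FM}.

\begin{lemma}\label{lem:subdivision}
The complexes $\B(\G)$ and $\B(\G^{\max})$ have isomorphic homology in each bar degree. The largest nested sets of $\G$ have $\rk\G$ elements.
\end{lemma}
\begin{proof}
Let $\Lambda(\G)$ be the space of $r\in[0,\infty)^{\G}$ with nested support. It has an open cell $(0,\infty)^T$ for each nested set $T$. The complex $\B(\G)$ is its cellular Borel--Moore complex with coefficients $T\mapsto H_\bullet(F(T))$.

For a chain $\X=(X_1<\dots<X_m=E)$ of non-zero flats, let $T(\X)$ be the set of all factors of the $X_i$, and put $X_0=0$. The forgetful map $F(\G^{\max})\to F(\G)$ sends the face of $\X$ to points having all members of $T(\X)$ as clusters. Indeed, let $G$ be a factor of $X_i$ and $J\supsetneq G$. Then $p_{J+X_i}$ vanishes on $X_i$, so it restricts to $p_J$, and $p_J|_G=0$. In particular, $T(\X)$ is nested.

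The direct sum decomposition of $X_i$ gives
\begin{equation}\label{eq:product}
M[X_{i-1},X_i]=\prod_uM(\G_u),\qquad[X_{i-1},X_i]\cong\prod_u\La(\G_u),
\end{equation}
where $u$ runs over the factors of $X_i$ that are not factors of $X_{i-1}$. On interiors, the map $F(\X)\to F(T(\X))$ therefore only divides by further positive scalars. So it is a homotopy equivalence.

Define $\Lambda(\G^{\max})\to\Lambda(\G)$ linearly, sending the basis vector of a flat to the sum of the basis vectors of its factors. It sends the cell $\X$ into the cell $T(\X)$. It is bijective. To see this, take $r$ in the cell $T$ and put $h(u)=\sum_{J\supseteq u}r_J$. Let $Y_s$ be the sum of the $u\in T$ with $h(u)\geq s$. By Proposition~\ref{prop:F}(1), the unique preimage of $r$ gives each non-zero flat $Y$ the length of the interval $\{s>0\mid Y_s=Y\}$.

Thus $\Lambda(\G^{\max})$ is a subdivision of $\Lambda(\G)$, and its coefficient system is the pulled back one. Subdivision changes neither homology nor dimension.
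\end{proof}

\subsection{The stratification by flats}

Let $N_j\subseteq E^*$ be the union of the subspaces $Y^\perp$ with $\rk Y\geq j$, and let $N_j^+$ be its one-point compactification. We need the decomposition of Ziegler and \v Zivaljevi\'c~\cite{ZZ}, together with its naturality.

\begin{lemma}\label{lem:ZZ}
Put $\La_{j,Y}=\{X<Y\mid\rk X\geq j\}$. There are isomorphisms
\[
\tilde H_i(N_j^+)\cong\bigoplus_{\rk Y\geq j}\tilde H_{i-\dim Y^\perp-1}(\La_{j,Y}),
\]
compatible with the inclusions $N_{j+1}\subseteq N_j$. The map $\tilde H_\bullet(N_{j+1}^+)\to\tilde H_\bullet(N_j^+)$ is zero for $j=0$. If $\La$ is Cohen--Macaulay, it is zero for all $j$.
\end{lemma}
\begin{proof}
The subspaces in $N_j$ are closed under intersection, so $N_j^+$ is the pointed homotopy colimit of the spheres $(Y^\perp)^+$ with $\rk Y\geq j$. For each $Y$, choose a small open ball in the open subset $M[Y,E]\subseteq Y^\perp$, and collapse its complement. These collapses are homotopy equivalences, and they send all smaller spheres to the base point. So they replace the diagram, for all $j$ at once, by one whose non-identity maps are constant. Its homotopy colimit is the wedge of the spaces $(Y^\perp)^+\wedge\Sigma|\La_{j,Y}|$, where $\Sigma$ is the unreduced suspension. This gives the formula.

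For $Y>0$, the poset $\La_{0,Y}$ has a least element, so it is acyclic. This settles $j=0$. Now let $\La$ be Cohen--Macaulay and $\rk Y>j\geq1$. By rank selection, $\La_{j,Y}$ has reduced homology only in degree $\rk Y-j-1$. The poset $\La_{j+1,Y}$ has smaller dimension, so its inclusion induces zero.
\end{proof}

Let $Q_X=\bigoplus_{Z\geq X}A[X,Z]$ be the projective $A$-module at $X$. The augmentations $A[X,Z]\to\kk$ define a surjection from $A$ to the incidence algebra $I$ of $\La$. Let $I_X$ be the corresponding quotient of $Q_X$.

\begin{prop}\label{prop:resolution}
If $\La$ is Cohen--Macaulay, then $I_X$ has a projective resolution over $A$ whose $j$-th term is
\[
\bigoplus_{\rk(X,Y)=j}Q_Y\otimes\ori(Y/X).
\]
Here $\ori(Y/X)$ is the orientation line of $Y/X$, placed in degree $\dim Y/X$.
\end{prop}
\begin{proof}
Fix $Z\geq X$. The vector space $O=(Z/X)^*$ is stratified by the sets $M[Y,Z]$ with $X\leq Y\leq Z$, according to the largest flat on which a functional vanishes. Let $O_j$ be the open union of the strata with $\rk(X,Y)\leq j$, and put $O_{-1}=\varnothing$. The normal bundle of $M[Y,Z]$ is trivial, with fibre $(Y/X)^*$. So
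\[
H_\bullet(O_j,O_{j-1})=\bigoplus_{\rk(X,Y)=j}A[Y,Z]\otimes\ori(Y/X).
\]
By Alexander duality and Lemma~\ref{lem:ZZ} for the interval $[X,Z]$, all the maps $H_\bullet(O,O_{j-1})\to H_\bullet(O,O_j)$ vanish. The long exact sequences of triples therefore splice into an exact sequence
\[
\cdots\to H_\bullet(O_2,O_1)\to H_\bullet(O_1,O_0)\to H_\bullet(O_0)\to H_\bullet(O)=\kk\to0.
\]

We sum over $Z$, and it remains to check that the differentials are $A$-linear. Fix $Y$ and a linear section $\sigma$ of $(Z/X)^*\to(Y/X)^*$. Let $a$ range over a compact subset of $M[Y,Z]$, and $w$ over the unit ball of $(Y/X)^*$. For small $\varepsilon>0$, the functional $a+\varepsilon\sigma(w)$ lies in $M[Y',Z]$ exactly when $w\in M[Y',Y]$. In that case, it converges to the composite $a\circ w$ in $F(\G[Y',Z])$ as $\varepsilon\to0$. Hence, for a generator $o_Y\in\ori(Y/X)$ and $\alpha\in A[Y,Z]$,
\[
\partial(\alpha\otimes o_Y)=(-1)^{|\alpha|}\,\alpha\cdot\partial(1\otimes o_Y),
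\]
where the boundary on the right is computed for $Z=Y$. This is $A$-linearity.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{thm:cm}]
Suppose that $\La$ is Cohen--Macaulay. For $X<Y$, the bar complex gives $\Tor^I_j(\kk_Y,\kk_X)=\tilde H_{j-2}((X,Y))$. So the $j$-th term of the minimal projective resolution of $\kk_X$ over $I$ is a sum of modules $I_Y$ with $\rk(X,Y)=j$. By Proposition~\ref{prop:resolution}, the group $\Tor_i^A(\kk_Z,I_Y)$ vanishes unless $i=\rk(Y,Z)$. The spectral sequence of the resolution now shows that $\Tor_i^A(\kk_Z,\kk_X)$ vanishes unless $i=\rk(X,Z)$. The lattice of any minor is an interval of $\La$, so Lemma~\ref{lem:subdivision} gives the Koszul property.

For the other assertions, we filter $BF(\G)$ by $|T|$. This gives a spectral sequence with first page $\B(\G)$, converging to $\tilde H_\bullet(BF(\G))$. Suppose that $H_\bullet(F)$ is Koszul on the minors of $\G$. Then the second page lies in the top column $\rk\G$. So collapsing the smaller nested sets identifies $\tilde H_\bullet(BF)$ with $H_\bullet\B$, compatibly with cocompositions. Theorem~\ref{thm:duality} then gives the self-duality.

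We also obtain $\tilde H_i(BF(\G))=0$ for $i<\rk\G$. By Theorem~\ref{thm:duality} and Alexander duality,
\[
\tilde H_i(BF(\G))\cong H^{\dim E-i}(M(\G))\cong H_i(N_0^+,N_1^+).
\]
By Lemma~\ref{lem:ZZ}, the last group surjects onto $\tilde H_{i-1}(N_1^+)$, whose summand for $Y=E$ is $\tilde H_{i-2}((0,E))$. So the open interval $(0,E)$ has reduced homology only in its top dimension $\rk\G-2$. The same holds for the lattice of every minor.

By~\eqref{eq:product}, every interval of $\La$ is a product of lattices of minors. The proper part of a product of two bounded posets is homeomorphic to the suspension of the join of their proper parts~\cite{Wa}. By the K\"unneth formula, every open interval has reduced homology only in its top dimension. So $\La$ is Cohen--Macaulay.
\end{proof}

The lattice of $\G_n(\Gamma)$ is geometric, so it is Cohen--Macaulay over every field~\cite{Fo}. Thus $H_\bullet(\D_n)$ is quadratic and Koszul, and $H_\bullet(\D_n)^!\cong\Susp^{n-1}H_\bullet(\D_n)$, as in~\cite{L}.

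The criterion can fail, and it can depend on the field. Every finite lattice with at least two elements is the lattice of a building set: send $X$ to the span of the basis vectors $e_m$ indexed by the lattice elements $m\not\geq X$. For the face lattice of a triangulated real projective plane, with a top element added, the homology contractad is Koszul exactly when $\operatorname{char}\kk\neq2$. Theorem~\ref{thm:duality} and Corollary~\ref{cor:chains} hold in all these cases.

\appendix
\section{The local structure of $F$}

\subsection{Clusters, charts and faces}\label{subsec:app}

In this subsection, we prove Proposition~\ref{prop:F}.

\medskip
\noindent\textbf{Step 1:} Let $G_1,\dots,G_k$ be pairwise incomparable clusters, and let $J$ be a factor of their sum. Since the sum of the factors is direct, $J$ is the sum of the $G_i$ it contains. If all of these were proper subspaces, then $p_J$ would vanish on $J$. So $J$ is one of the $G_i$. In particular, incomparable clusters meet in zero, so the clusters containing a given $H$ form a chain. This proves (1).

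\medskip
\noindent\textbf{Step 2:} Choose $J\supseteq H$ maximal with $p_J|_H\neq0$. If $K\supsetneq J$ and $p_K|_J\neq0$, then $p_K|_H=p_J|_H\neq0$, which is impossible. So $J$ is a cluster. It cannot properly contain the cluster $u(H)$, since then $p_J$ would vanish on $H$. Hence $J=u(H)$, and $p_H=p_{u(H)}|_H$. Consequently, $p_u$ vanishes on a member $H\subseteq u$ exactly when $u(H)\neq u$, that is, when $H$ lies in a child of $u$. This proves (2).

\medskip
\noindent\textbf{Step 3:} For $u\in T$, choose a complement $C_u$ in $u$ to the sum of the children. Take unit functionals $y_u$ on $C_u$ close to $p_u|_{C_u}$, and small numbers $\varepsilon_u\geq0$ for $u\neq E$. Define functionals $a_u$ on $u$ recursively by
\[
a_u|_{C_u}=y_u,\qquad a_u|_v=\varepsilon_va_v\quad\text{for each child }v\text{ of }u.
\]
By (2), the restrictions $p'_H=a_{u(H)}|_H$ are non-zero. They define a point $p'\in F(\G)$, because $a_{u(J)}|_{u(H)}$ is a non-negative multiple of $a_{u(H)}$ when $H\subseteq J$.

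Conversely, let $p'$ be close to $p$. Represent $p'_u$ by the functional $a_u$ whose restriction $y_u$ to $C_u$ has norm one. The conditions defining $F(\G)$ give $a_u|_v=\varepsilon_va_v$, with $\varepsilon_v=\|a_u|_{C_v}\|$, and $p'_H=a_{u(H)}|_H$. So $(y,\varepsilon)$ is a chart.

A member $H\notin T$ is not a cluster of $p'$, since $a_{u(H)}|_H\neq0$. A member $u\in T\setminus\{E\}$ is a cluster exactly when $\varepsilon_u=0$. The interior consists of the points whose only cluster is $E$, and by (2) this is $M(\G)/\R_{>0}$. This proves (3).

\medskip
\noindent\textbf{Step 4:} The rule in (4) defines a point of $F(\G)$ with cluster $G$, and it is continuous and injective. Conversely, let $G$ be a cluster of $p$. For $J\not\subseteq G$ compatible with $G$, the functional $p_J$ descends to a functional $p'_{\bar J}$. By Lemma~\ref{lem:minors}, these form a point $p'\in F(\G/G)$. If $H$ is not compatible with $G$, then $p_{H+G}$ vanishes on $G$ and hence not on $H$. So $p_H=p_{H+G}|_H$ is given by the rule as well. By compactness, $\circ_G$ is a homeomorphism onto the stated set.

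By (1), all clusters of $p=p'\circ_Gp''$ are compatible with $G$. A member $H\subseteq G$ is a cluster of $p$ exactly when it is a cluster of $p''$. Let $H\not\subseteq G$ be compatible with $G$. By Lemma~\ref{lem:minors}, the images of the members $J\supsetneq H$ are exactly the members of $\G/G$ properly containing $\bar H$. So $H$ is a cluster of $p$ exactly when $\bar H$ is a cluster of $p'$. This proves (4).\qed

\end{document}
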